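# A short proof of the symplectic classification of unfolded $A_n$ singularities in integrable systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Kudryavtseva's real-analytic symplectic classification of singular points, orbits and fibers of the type "universal unfolding of $A_n$ singularity", for all $n\ge1$. The local normal form reduces to an equation in one variable, which is solved by the inverse function theorem. Uniqueness of the normalizing first integrals reduces to counting the zeros of a polynomial. The semi-local and semi-global classifications are then derived from the local one.

*Keywords*: integrable Hamiltonian systems, $A_n$ singularity, symplectic normal form, rigidity, quadratic differentials, action variables.

## 1. Introduction and summary of the results

An integrable system with $n$ degrees of freedom consists of a symplectic manifold $(M^{2n},\omega)$ and a map $\mathcal F=(H,F_1,\dots,F_{n-1})$ whose components Poisson commute and are independent almost everywhere. All manifolds and maps below are real-analytic, and $\omega(X_f,\cdot)=-df$.

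**Definition 1.1.** Two systems are *symplectically equivalent* if $\phi\circ\mathcal F=\mathcal F'\circ\Phi$ for a symplectomorphism $\Phi$ and a diffeomorphism $\phi$.

One can study this relation near a singular point (locally), near a compact orbit (semi-locally), or near a compact fiber (semi-globally). For unfolded $A_n$ singularities, Kudryavtseva [K] solved all three problems. The central result is the local one: there is a single normal form for each value of a sign $\eta$, and the normalizing integrals are unique up to an explicit involution. The case $n=1$ goes back to Vey [V]. The case $n=2$ was treated in [BGK, KM].

Two routes to the local theorem are known. The proof in [K] combines the Varchenko–Givental stability theorem for period mappings [VG], the non-vanishing of a determinant of complex periods, a lifting theorem from [BGK], and a degree argument. The other route is the isochore versal deformation theorem [CdV, G1]. It uses the path method and the Brieskorn–Greuel theorem on the relative Brieskorn lattice, whose freeness also gives a uniqueness statement; see [G2].

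The proof given here uses none of these results. It rests on two observations.

* The reduced fibers are double covers of a line. Up to an exact form, the Liouville form on them is the square root of a quadratic differential $f(q)\,dq^2$. It is enough to normalize this differential. The resulting equation is *polynomial* in the unknown change of variable, so the ordinary inverse function theorem solves it.
* After a correction by the Hamiltonian flow, every symmetry of the normal form acts on this line. It therefore preserves $n$ real integrals, and these determine the fiber.

Apart from calculus, we use the Darboux–Carathéodory theorem, the Morse lemma with parameters, the inverse function theorem in Banach spaces, and the fact that a proper local diffeomorphism is a covering. Theorems 3.1, 4.1, 5.1 and Corollary 4.2 below are Theorems 4.1, 5.1, 6.2 and Corollary 5.4 of [K]. The torus action, which [K] takes from Zung [Z], is obtained along the way.

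Several ingredients are borrowed. The normal form for families of quadratic differentials (Lemma A.1) is due to Hubbard and Masur [HM]; see also Kostov [Ko]. The idea of proving it by the inverse function theorem is also taken from [HM], and we include the proof. Flows with variable time and the splitting into even and odd parts appear in [BGK, KM, MV]. The study of the action map through its boundary behavior, and the invariants of Sections 4 and 5, come from [K]. What we contribute is the reduction of both existence and rigidity to one variable.

## 2. Universal unfolding of $A_n$ singularity

Let $\mathcal F(x_0)=0$, and let $dF_1,\dots,dF_{n-1}$ be independent at $x_0$. The Darboux–Carathéodory theorem gives coordinates centered at $x_0$ in which
$$
\omega=\sum_{j=1}^{n-1}d\varepsilon_j\wedge d\theta_j+du\wedge dv,\qquad F_j=\varepsilon_j,\qquad H=H(u,v,\varepsilon).
$$

**Definition 2.1.** The point $x_0$ is an *unfolded $A_n$ singularity* if $H^0=H|_{\varepsilon=0}$ has a critical point at the origin with non-zero Hessian matrix, and the $n$ germs $1,\ \partial_{\varepsilon_j}H|_{\varepsilon=0}$ form a basis of the algebra $\mathbb R\{u,v\}/(H^0_u,H^0_v)$.

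This is the usual meaning of a universal unfolding of $A_n$. It is the property expressed by the preliminary normal form from which [K] starts. (For $n\ge4$, the test on Taylor coefficients in [K, Definition 3.1] should be applied after completing the square to order $n-1$.)

After a linear symplectic change we have $H_{uu}(0)\ne0$. The Morse lemma with parameters then gives a coordinate $p=p(u,v,\varepsilon)$ such that, with $q=v$,
$$
H=\eta p^2+V(q,\varepsilon),\qquad \eta=\pm1 .
$$
Definition 2.1 now says:

* **(a)** $V(q,0)=cq^{n+1}+O(q^{n+2})$ with $c\neq0$;
* **(b)** the germs $1,\ \partial_{\varepsilon_j}V(q,0)$ are linearly independent modulo $q^n$.

Using $H\mapsto-H$ and $(u,v)\mapsto(-u,-v)$, we arrange that $c>0$, and that $\eta=1$ if $n$ is even. For odd $n$ the sign $\eta$ is an invariant, since the fiber through $x_0$ locally coincides with the orbit exactly when $\eta=1$.

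**The model.** On $\mathbb R^{2n}$ put
$$
\omega_{can}=\sum_{j=1}^{n-1}d\lambda_j\wedge d\mu_j+dp\wedge dq,\qquad H_{can}=\eta p^2+q^{n+1}+\sum_{j=1}^{n-1}\lambda_jq^j,\qquad \mathcal F_{can}=(H_{can},\lambda).
$$
For $a=(a_0,\dots,a_{n-1})=(h,\lambda)$, the fiber over $a$ is given by $\eta p^2+W_a(q)=0$, where
$$
W_a(q)=q^{n+1}+\sum_{j=1}^{n-1}\lambda_jq^j-h .
$$
We write $N=\{\mu=0\}$. For odd $n$ the model has the symplectic involution
$$
\Psi:\ (\lambda_j,\mu_j,p,q)\mapsto((-1)^j\lambda_j,\,(-1)^j\mu_j,\,-p,\,-q).
$$
It covers the map $\psi:(h,\lambda_j)\mapsto(h,(-1)^j\lambda_j)$, and $W_{\psi(a)}(q)=W_a(-q)$. For $n=1$, $\eta=-1$, there is also the rotation $R(p,q)=(q,-p)$, which covers $h\mapsto-h$.

**Even and odd parts.** Substituting $p^2=\eta(h-V)$, we write any germ $f(p,q,\varepsilon)$ uniquely as
$$
f=f_+(q,a)+p\,f_-(q,a),\qquad a=(H,\varepsilon). \tag{1}
$$
Here $f_\pm$ are analytic germs in the independent variables $(q,a)$, and $f_-(0)=\partial_pf(0)$. The same applies on $N$, with $\lambda$ in place of $\varepsilon$. For a function of $(q,a)$, the subscript $q$ denotes the derivative at fixed $a$.

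**Flows.** Let $g^t$, $t\in\mathbb R^k$, be the joint flow of Poisson commuting functions $f_1,\dots,f_k$. The map $(t,x)\mapsto g^t(x)$ preserves the $f_j$, is symplectic for fixed $t$, and sends $\partial_{t_j}$ to $X_{f_j}$. So it pulls $\omega$ back to $\omega+\sum df_j\wedge dt_j$. Hence, for any map $G$ into $M$ and any functions $\tau_j$ on its source, the map $g^\tau G:z\mapsto g^{\tau(z)}(G(z))$ satisfies
$$
(g^\tau G)^*\omega=G^*\omega+\sum_j d(f_j\circ G)\wedge d\tau_j . \tag{2}
$$
From now on $g^t$ is the joint flow of the $n$ integrals, and $g_H^t$ is the flow of the Hamiltonian alone. We write $g^{dS}$ for the time-one map of $S\circ\mathcal F$, always with $S(0)=0$.

## 3. Local symplectic normal form

**Theorem 3.1 (Normal form and rigidity at a point).** *Let $x_0$ be an unfolded $A_n$ singular point, $n\ge1$. There are a symplectomorphism germ $\Phi:(M,x_0)\to(\mathbb R^{2n},0)$ and a diffeomorphism germ $\phi$ of $(\mathbb R^n,0)$ such that*
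$$
\phi\circ\mathcal F=\mathcal F_{can}\circ\Phi .
$$
*The germ $\phi$ is unique if $n$ is even or $n=\eta=1$. It is unique up to $\phi\mapsto\psi\circ\phi$ if $n\ge3$ is odd, and up to $\phi\mapsto-\phi$ if $n=1$, $\eta=-1$.*

We call $\Phi$ a *normal chart*. The proof is in Appendix A. Its second half uses the following global form of [K, Proposition 4.3].

Let $D$ be the swallowtail domain, that is, the set of $a$ for which $W_a$ has $n+1$ real roots $q_1<\dots<q_{n+1}$. Up to constant factors, the local action variables are
$$
I_k(a)=\int_{q_k}^{q_{k+1}}\sqrt{|W_a(q)|}\,dq,\qquad 1\le k\le n .
$$

**Proposition 3.2 (Injectivity of the action map).** *The map $I=(I_1,\dots,I_n):D\to\mathbb R^n_{>0}$ is a diffeomorphism.*

*Proof.* For a direction $\xi\ne0$, the derivative $\partial_\xi W_a$ is a non-zero polynomial of degree less than $n$, and
$$
\partial_\xi I_k=\pm\frac12\int_{q_k}^{q_{k+1}}\frac{\partial_\xi W_a}{\sqrt{|W_a|}}\,dq .
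$$
If all these integrals vanished, the polynomial would have a zero in each of $n$ disjoint intervals. So $I$ is a local diffeomorphism.

The roots sum to zero, so the gaps $y_k=q_{k+1}-q_k$ identify $D$ with $\mathbb R^n_{>0}$. As a function of $y$, the map $I$ extends continuously to the closed octant. The extension is homogeneous of degree $(n+3)/2$, and $I_k=0$ exactly when $y_k=0$. It is therefore proper, and the preimage of the open octant is the open octant. Thus $I:D\to\mathbb R^n_{>0}$ is a connected covering of a simply connected space. ∎

To pass from points to orbits and fibers, we need one more fact, proved in Appendix B. An analogue without parameters is in [MV].

**Proposition 3.3 (Automorphisms of the model).** *Let $(n,\eta)\ne(1,1)$. A symplectomorphism germ of $(\mathbb R^{2n},0)$ that preserves $\mathcal F_{can}$ has the form $g^{dS}$ or, if $n=1$, possibly $\Psi\circ g^{dS}$. Here $\partial_\lambda S(0)=0$, and $S$ is determined by $g^{dS}$.*

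## 4. Semi-local symplectic normal form

Let $n\ge2$, and suppose that the orbit $\mathcal O$ of $x_0$ is compact. Fix a normal chart and replace $\mathcal F$ by $\phi\circ\mathcal F$. Let $\mathcal J$ be the group of germs $J:(\mathbb R^n,0)\to(\mathbb R,0)$ such that the flow of $J\circ\mathcal F$ is $2\pi$-periodic near $\mathcal O$.

**Theorem 4.1 (Normal form along an orbit).** *The group $\mathcal J$ is free abelian of rank $n-1$. Every basis $J=(J_1,\dots,J_{n-1})$ satisfies $\det\partial_\lambda J(0)\ne0$. For each basis there are coordinates $(\lambda,\theta,p,q)$ near $\mathcal O$, with $\theta\in T^{n-1}$, in which $\mathcal O=\{\lambda=0,\ p=q=0\}$ and*
$$
\mathcal F=(H_{can},\lambda),\qquad \omega=\sum_{j=1}^{n-1}dJ_j(H_{can},\lambda)\wedge d\theta_j+dp\wedge dq . \tag{3}
$$
*The group $\mathcal J$ does not depend on the normal chart, except that for odd $n$ it may be replaced by $\mathcal J\circ\psi$.*

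**Corollary 4.2 (Classification of orbits).** *Two compact unfolded $A_n$ orbits with the same $\eta$ have equivalent neighborhoods if and only if $\mathcal J'=\mathcal J$, or $n$ is odd and $\mathcal J'=\mathcal J\circ\psi$.*

Both statements are proved in Appendix B. Every tuple $J$ with $\det\partial_\lambda J(0)\neq0$ occurs, since the form (3) is then symplectic near $\mathcal O$.

**Remark 4.3.** The bases of $\mathcal J$ with $\det\partial_\lambda J(0)>0$ form a single $SL(n-1,\mathbb Z)$-orbit. In [K] the invariant is recorded by choosing one representative of this orbit, or of the two such orbits when $n$ is odd. The invariants of the next section are normalized there in the same way. We work with the equivalence classes themselves.

## 5. Semi-global symplectic classification

Let the fiber $\mathcal L\supset\mathcal O$ be compact and connected, and let all points of $\mathcal L\setminus\mathcal O$ be regular. We allow $n=1$, in which case we put $\mathcal J=0$.

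Set $\ell=1$ for even $n$ and $\ell=1-\eta$ for odd $n$. If $\ell=0$, then $\mathcal L=\mathcal O$, and the classification is given by Corollary 4.2 (by Theorem 3.1 if $n=1$). Assume that $\ell>0$.

The curve $\eta p^2+q^{n+1}=0$ meets $\ell$ of the half-planes $q<0$, $q>0$. In the $i$-th of them it has one branch $e_i^{out}$ along which the flow leaves the origin, and one branch $e_i^{in}$ along which it approaches the origin. We construct the invariants in two steps.

*Step 1: the permutation.* A component $\mathcal C$ of $\mathcal L\setminus\mathcal O$ is an orbit of $\mathbb R^n$. It is non-compact and accumulates at $\mathcal O$, because $\mathcal L$ is connected. By (3), the torus $T^{n-1}$ acts freely near $\mathcal O$, and hence on $\mathcal C$. So the stabilizer of $\mathcal C$ is exactly the lattice $\{2\pi\,dJ(0):J\in\mathcal J\}$.

The quotient $\mathcal C/T^{n-1}$ is thus a line, traversed by the flow of $H$. Since $\mathcal L$ is compact, both ends of this line tend to $\mathcal O$. By (3), it leaves along some branch $e_i^{out}$ and returns along some branch $e^{in}_{\beta(i)}$. There are therefore $\ell$ components $\mathcal C_i$, and we obtain a permutation $\beta\in\mathrm{Sym}_\ell$.

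For $n=1$, composing the chart with $R$ changes $\beta$. In this case we admit only charts with $\beta=\mathrm{id}$.

*Step 2: the generating functions.* Let $s(a)$ and $s'(a)$ be germs of Lagrangian sections of $\mathcal F$, with $s(0)$ and $s'(0)$ on one regular orbit. The implicit function theorem gives $s'=g^{\tau(a)}s$, where $\tau$ is determined by $\tau(0)$. By (2), $\tau=dS$ for some germ $S$.

For a branch $e$ and $r>0$, let $s_{e,r}(a)$ be the point of the model fiber over $a$ that lies near $e$ and has $\mu=0$, $|p|=r$. This is a Lagrangian section. In the model, $s_{e,1}=g^{dT_{e,r}}s_{e,r}$ for a unique germ $T_{e,r}$.

For small $r$, the section $s_{e,r}$ lies in the normal chart. Using the flow *on $M$*, put $s_e=g^{dT_{e,r}}s_{e,r}$. This does not depend on $r$, because the sections for two small values of $r$ are joined along the branch inside the chart. Define $S_i$ by
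$$
s_{e^{in}_{\beta(i)}}=g^{dS_i}\,s_{e_i^{out}},\qquad 1\le i\le\ell .
$$
By Step 1, each $S_i$ is well defined modulo $2\pi\mathcal J$.

**Theorem 5.1 (Classification of fibers).** *Two such fibers with the same $n$ and $\eta$ have equivalent saturated neighborhoods if and only if their data $(\mathcal J,\ \beta,\ (S_i\bmod 2\pi\mathcal J)_i)$ coincide, up to the following replacement when $n$ is odd:*
$$
(\mathcal J,\beta,S_1,S_2)\mapsto(\mathcal J\circ\psi,\ \beta,\ S_2\circ\psi,\ S_1\circ\psi). \tag{4}
$$

*Proof.* *Necessity.* An equivalence carries a normal chart to a normal chart with the same data. By Theorem 3.1 and Proposition 3.3, two admitted charts at points of $\mathcal O$ differ by a map $g^{dS}$ of $M$ and, for odd $n$, possibly by $\Psi$. The map $g^{dS}$ is defined near $\mathcal L$ and commutes with all the flows, so it does not change the data. The involution $\Psi$ interchanges the two half-planes and acts by (4).

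*Sufficiency.* Choose charts in which the data coincide. The coordinates (3), or the charts themselves if $n=1$, give a symplectomorphism germ $\Theta_0$ along $\mathcal O$. It preserves the integrals and sends each $s_{e,r}$ to $s'_{e,r}$.

By Step 1, the map $(a,t)\mapsto g^ts_{e_i^{out}}(a)$, with $t$ taken modulo $2\pi\,d\mathcal J(a)$, parametrizes the germ of $M$ along $\mathcal C_i$. By (2), it pulls $\omega$ back to $\sum da_j\wedge dt_j$. Hence
$$
\Theta_i:\ g^ts_{e_i^{out}}(a)\mapsto g^ts'_{e_i^{out}}(a)
$$
is a symplectomorphism germ along $\mathcal C_i$ that preserves the integrals.

The maps $\Theta_i$ and $\Theta_0$ agree on $s_{e,r}$ for both ends $e$ of $\mathcal C_i$. For the outgoing end this holds by definition. For the incoming end it holds because $\beta=\beta'$ and $S_i=S_i'$ modulo $2\pi\mathcal J$. Both maps commute with the flows, so they agree near both ends.

These germs therefore glue to a symplectic germ along $\mathcal L$ that maps $\mathcal L$ bijectively onto $\mathcal L'$. By compactness it is a symplectomorphism between neighborhoods, and these may be taken saturated. ∎

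## Appendix A. Proof of Theorem 3.1

**Lemma A.1** (cf. [HM, Ko]). *Let $f(q,a)$ be a germ with $f(q,0)=cq^{n+1}+O(q^{n+2})$, $c>0$. There are germs $Q(q,a)$ and $\phi(a)\in\mathbb R^n$, vanishing at the origin, such that $Q_q(0)>0$ and*
$$
f(q,a)=W_{\phi(a)}(Q)\,Q_q^2 . \tag{5}
$$

*Proof.* Let $B$ be the Banach algebra of complex power series $\sum f_kq^k$ with norm $\sum|f_k|$. Let $B^1$ be the space of series with finite norm $\sum(k+1)|f_k|$. The map
$$
B^1\times\mathbb C^n\to B,\qquad (Q,b)\mapsto W_b(Q)\,(Q')^2,
$$
is a continuous polynomial map, and it sends $(q,0)$ to $q^{n+1}$.

Its differential at $(q,0)$ sends $(q^k,0)$ to $(2k+n+1)q^{n+k}$. It also maps $0\times\mathbb C^n$ isomorphically onto the polynomials of degree less than $n$. So the differential is an isomorphism, and the map has a holomorphic local inverse. By uniqueness, the inverse takes real series to real solutions.

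As $r\to0$, the series $f_r(q,a)=c^{-1}r^{-n-1}f(rq,a)$ at $a=0$ tends to $q^{n+1}$ in $B$. Fix a small $r>0$. Then $a\mapsto f_r(\cdot,a)$ is holomorphic near $0$, with values in the domain of the inverse. This solves (5) for $f_r$, with $Q_q(0)>0$. To solve it for $f$, replace $Q$ by $sQ(q/r,a)$ and $\phi_j$ by $s^{n+1-j}\phi_j$, where $s=rc^{1/(n+3)}$.

Finally, put $a=0$ in (5). It shows that $Q(0)$ is a root of $W_{\phi(0)}$ of multiplicity $n+1$. The roots sum to zero, so $Q(0)=0$ and $\phi(0)=0$. ∎

### Existence

*Step 1.* Apply (1) to the Darboux coordinate $u$, so that $u=u_++pu_-$ with $u_-(0)\ne0$. By (a), Lemma A.1 gives
$$
u_-(q,a)^2\,\bigl(V(q,\varepsilon)-h\bigr)=W_{\phi(a)}(Q)\,Q_q^2,\qquad a=(h,\varepsilon). \tag{6}
$$
Suppose that $d\phi(0)\xi=0$, and differentiate (6) along $\xi$ at $a=0$. The right-hand side gives a multiple of $q^n$. Hence $\partial_\xi(V-h)\equiv0$ modulo $q^n$, and $\xi=0$ by (b). So $\phi$ is a diffeomorphism germ.

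*Step 2.* Substitute $a=\mathcal F$ and put $P=pu_-/Q_q$. Then (6) becomes $\eta P^2+W_{\phi(a)}(Q)=0$. So the map $G:(M,x_0)\to(\mathbb R^{2n},0)$ with components
$$
\lambda_j=\phi_j\circ\mathcal F,\qquad \mu_j=0,\qquad (p,q)=(P,Q)
$$
satisfies $\mathcal F_{can}\circ G=\phi\circ\mathcal F$ and $G^*\omega_{can}=dP\wedge dQ$.

Put $K=\int_0^qu_+(s,a)\,ds$. Modulo the differentials of the integrals, we have $P\,dQ\equiv pu_-\,dq$ and $dK\equiv u_+\,dq$. Since $\phi$ is invertible, there are germs $\tau_j$ such that
$$
u\,dv-\sum_{j=1}^{n-1}\theta_j\,d\varepsilon_j=P\,dQ+dK-\sum_{j=0}^{n-1}\tau_j\,d(\phi_j\circ\mathcal F).
$$
Taking differentials, we get
$$
\omega=G^*\omega_{can}+\sum_{j=0}^{n-1} d(\phi_j\circ\mathcal F)\wedge d\tau_j .
$$
Subtract constants so that $\tau(x_0)=0$, and set $\Phi=g^\tau G$, using the flow of the model. Then $\mathcal F_{can}\circ\Phi=\phi\circ\mathcal F$, and $\Phi^*\omega_{can}=\omega$ by (2). In particular, $\Phi$ is a local diffeomorphism. This proves existence.

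### Rigidity

Two normal charts differ by a symplectomorphism germ $\Phi$ of $(\mathbb R^{2n},0)$ such that $\mathcal F_{can}\circ\Phi=\phi\circ\mathcal F_{can}$, where $\phi$ is a diffeomorphism germ. We must determine $\phi$. Let $P^t,Q^t$ be the $p$- and $q$-components of $g^t_H\circ\Phi|_N$.

*Step 3: the linear part.* Let $L^t=\partial(P^t,Q^t)/\partial(p,q)$ at the origin. Let $H_2$ be the quadratic part of $H_{can}|_{\lambda=0}$. Thus $H_2=\eta p^2$ for $n\ge2$, and $H_2=\eta p^2+q^2$ for $n=1$.

The $\lambda$-components of $\Phi$ are functions of $(H_{can},\lambda)$, so they vanish to second order on the $(p,q)$-plane. It follows that
$$
\det L^0=1,\qquad H_2\circ L^0=\kappa H_2\quad(\kappa=\partial_h\phi_0(0)),\qquad L^t=e^{tX_{H_2}}L^0 .
$$
If $H_2$ is semidefinite, then $\kappa>0$. In the remaining case $n=1$, $\eta=-1$, we achieve $\kappa>0$ by composing $\Phi$ with $R$ if necessary. This replaces $\phi$ by $-\phi$.

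The flow $e^{tX_{H_2}}$ is a shear, a rotation or a hyperbolic rotation. In each case it is transitive on the lines where $\eta H_2>0$. Both $\partial_p$ and $L^0\partial_p$ span such lines. So there is a time $t_0$ such that
$$
\partial_pQ^{t_0}(0)=0,\qquad \partial_pP^{t_0}(0)\,\partial_qQ^{t_0}(0)=1 .
$$
This time is unique unless $n=\eta=1$.

*Step 4: reduction to one variable.* In the notation (1), we have $Q^{t_0}_-(0)=0$. The derivative $\partial_tQ^t_-=2\eta P^t_-$ is non-zero at this point. So the equation $Q_-^t(q,a)=0$ has a unique solution $t=t(q,a)$ with $t(0)=t_0$.

Let $P,Q$ be the $p$- and $q$-components of $G=g_H^{t(q,a)}\Phi|_N$. By construction, $Q=Q(q,a)$ is even. The Jacobian matrix of $(P,Q)$ in $(p,q)$ at the origin is still $L^{t_0}$, because $X_{H_{can}}$ vanishes there.

Since $\eta P^2=-W_{\phi(a)}(Q)$ is even, we have $P_+P_-=0$. As $P_-(0)\neq0$, it follows that $P=pU(q,a)$. Thus
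$$
W_{\phi(a)}(Q(q,a))=U(q,a)^2\,W_a(q),\qquad U(0)\,Q_q(0)=1. \tag{7}
$$

*Step 5: the actions are preserved.* By (2), $G^*\omega_{can}=dp\wedge dq+d\phi_0(a)\wedge dt$. The $\lambda$-components of $G$ are functions of $a$. So the Poincaré lemma gives a germ $K$ with
$$
P\,dQ-p\,dq\equiv dK\quad\text{modulo } da_0,\dots,da_{n-1}.
$$
Evaluate this on the vector field $X=2\eta p\,\partial_q-W_a'(q)\,\partial_p$ on $N$. This field annihilates $a$ and satisfies
$$
X(f_++pf_-)=2\eta p\,\partial_qf_+-\bigl(2W_a\,\partial_qf_-+W_a'f_-\bigr). \tag{8}
$$
Comparing even parts, we obtain
$$
2W_a(UQ_q-1)=2W_a\,\partial_qK_-+W_a'K_- .
$$
Together with (7), this gives, away from the roots of $W_a$,
$$
\sqrt{|W_{\phi(a)}(Q)|}\;|Q_q|-\sqrt{|W_a|}=\partial_q\Bigl(K_-\sqrt{|W_a|}\Bigr). \tag{9}
$$

Let $a\in D$ be small. By (7), the monotone function $Q(\cdot,a)$ sends the $n+1$ roots of $W_a$ to roots of $W_{\phi(a)}$. Hence $\phi(a)\in D$. The right-hand side of (9) integrates to zero between consecutive roots. There are two cases.

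*Case 1: $Q_q(0)>0$.* Then $I(\phi(a))=I(a)$, so $\phi(a)=a$ by Proposition 3.2. The open set $D$ accumulates at the origin, so $\phi=\mathrm{id}$ by analyticity.

*Case 2: $Q_q(0)<0$.* At $a=0$, equation (7) reads $Q^{n+1}=U^2q^{n+1}$, so $n$ is odd. Now $I_{n+1-k}(\phi(a))=I_k(a)$, that is, $I(\psi(\phi(a)))=I(a)$. As in Case 1, we get $\phi=\psi$.

For $n=1$ we have $\psi=\mathrm{id}$, so only the sign from Step 3 remains. The exceptions in the theorem are realized by $\Psi$ and $R$. Theorem 3.1 is proved. ∎

## Appendix B. Proofs of Proposition 3.3, Theorem 4.1 and Corollary 4.2

**Proof of Proposition 3.3.** We use Steps 3–5 with $\phi=\mathrm{id}$. Case 2 can occur only for $n=1$, and there we remove it by composing with $\Psi$. So assume that $Q_q(0)>0$.

The map $\Phi$ now commutes with all the flows. Hence $XQ^t=2\eta P^t=\partial_tQ^t$, and therefore $XQ=2\eta P(1+Xt)$. This means that $Q_q=U(1+2\eta p\,t_q)$. Taking odd parts gives $t=t(a)$.

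So $\Phi_1=g_H^{t(a)}\Phi$ also commutes with the flows. It induces the map $(p,q,\lambda)\mapsto(P,Q,\lambda)$, which commutes with the flow of $X$. By (7), this map fixes the points $(0,q_k(a),\lambda)$ for small $a\in D$. These points fill an open part of the hypersurface $p=0$, transverse to $X$. By analyticity, the induced map is the identity.

Thus $\Phi_1$ is a shift $\mu\mapsto\mu+m(p,q,\lambda)$ with $Xm=0$. By (8), $m_+$ depends only on $a$. Also by (8), $m_-\sqrt{|W_a|}$ is constant between consecutive roots, so $m_-=0$. Hence $\Phi=g^{\tau(a)}$ with $\tau=(-t,m)$. By (2), $\tau=dS$. Since $\Phi(0)=0$, we have $\partial_\lambda S(0)=0$.

For uniqueness, suppose that $\Phi=g^{\tau(a)}$. Then $t=-\tau_0(a)$ solves the equation of Step 4, whose solution is unique. This determines $\tau_0$, and then the shift in $\mu$ determines the other $\tau_j$. ∎

**Proof of Theorem 4.1.** The field $X_H$ vanishes at $x_0$, and hence on $\mathcal O$. So $\mathcal O=\mathbb R^{n-1}/\Gamma$, where
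$$
\Gamma=\{\gamma\in\mathbb R^{n-1}:\ g^{(0,\gamma)}x_0=x_0\}
$$
is a lattice of rank $n-1$.

For $\gamma\in\Gamma$, Proposition 3.3 writes the germ of $g^{(0,\gamma)}$ at $x_0$ uniquely as $g^{dS}$, with $\partial_\lambda S(0)=0$. Put $J=(\gamma\cdot\lambda-S)/2\pi$. Then $g^{2\pi dJ}$ is the identity near $x_0$. It commutes with the flows, so it is the identity near $\mathcal O$. Conversely, every $J\in\mathcal J$ arises in this way from $\gamma=2\pi\,\partial_\lambda J(0)$. Thus $J\mapsto2\pi\,\partial_\lambda J(0)$ is an isomorphism from $\mathcal J$ onto $\Gamma$.

Given a basis of $\mathcal J$, regard a neighborhood of $0$ in $N$ as a subset of $M$ by means of the normal chart. Consider the map
$$
T^{n-1}\times(N,0)\to M,\qquad(\theta,x)\mapsto g^{\sum\theta_jdJ_j}(x).
$$
By (2), it pulls $(\mathcal F,\omega)$ back to (3). The form (3) is non-degenerate along $T^{n-1}\times\{0\}$, and this torus is mapped bijectively onto $\mathcal O$. So the map is a diffeomorphism between neighborhoods.

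Finally, the flows move a normal chart to any point of $\mathcal O$ without changing $\phi$. The last assertion therefore follows from rigidity in Theorem 3.1. ∎

**Proof of Corollary 4.2.** An equivalence carries a normal chart to a normal chart with the same group $\mathcal J$. So the condition is necessary by Theorem 4.1. Conversely, after composing one chart with $\Psi$ if needed, both systems have the same normal form (3). ∎
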